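\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}

\title{\bf\boldmath Exact free field correlators for ${\rm AdS}_3$ at all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Ward identities of the symplectic bosons that describe string theory on ${\rm AdS}_3\times{\rm S}^3\times\mathbb{T}^4$ at minimal NS-NS flux. The genus of the world-sheet, the number of insertions and the spectrally flowed states are arbitrary. Each branched cover of the boundary sphere supports locally exactly one chiral solution, and there are no others. For ground states we give the solution in closed form. It contains the Bergman tau function of the cover to the power $-3$, which is the weight of that cover in a symmetric orbifold with seed central charge $6$. On the sphere we show that single-valuedness forces all covers to appear with the same constant, as was conjectured by Dei, Gaberdiel, Gopakumar and Knighton.
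\end{abstract}

\section{Introduction}

String theory on ${\rm AdS}_3\times{\rm S}^3\times\mathbb{T}^4$ with $k=1$ units of NS-NS flux is believed to be dual to the symmetric orbifold of $\mathbb{T}^4$ \cite{EGG1}, and it is one of the few examples of holography that one may hope to derive genus by genus. Orbifold correlators are sums over branched covers $\Gamma$ of the boundary sphere, each weighted by a conformal anomaly \cite{LM,PRR}. The world-sheet theory therefore has two tasks. Its correlators must localise on these covers \cite{EGG2,Eb}, and they must give each cover the correct weight.

The first task was addressed by Dei, Gaberdiel, Gopakumar and Knighton \cite{DGGK}, using the realisation of $\mathfrak{psu}(1,1|2)_1$ by symplectic bosons and fermions. On the sphere they deduced from an incidence relation that
\begin{equation}\label{old}
\Bigl\langle\prod_{\alpha=1}^{n-2}W(u_\alpha)\prod_{i=1}^nV^{w_i}_{h_i}(x_i;z_i)\Bigr\rangle=\sum_\Gamma W_\Gamma(z_i,u_\alpha,j_i)\prod_{i=1}^na_i^{-h_i}\prod_{i=4}^n\delta\bigl(x_i-\Gamma(z_i)\bigr)\ ,
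\end{equation}
where $\Gamma(z)=x_i+a_i(z-z_i)^{w_i}+\cdots$. The function $W_\Gamma$ remained unknown. It was conjectured to reproduce the orbifold weight, with a coefficient independent of $\Gamma$. The compatibility of \eqref{old} with the remaining Ward identities was tested in examples, and the uniqueness of the descendant correlators was left open. Knighton \cite{Kn} extended the incidence relation and the statement about the support to higher genus. There the delta function form was assumed, and its coefficient was again not determined.

More has since been learnt by other methods. At tree level the orbifold weight was obtained from the path integral of a different free field realisation \cite{DKN}. Localised sphere correlators of the bosonic $\mathfrak{sl}(2,\mathbb{R})$ theory were given in \cite{DE,EG}, and the flowed sphere correlators of the generic model have been reduced to unflowed ones \cite{IKT,MS}. Wakimoto-type computations reproduce symmetric orbifold amplitudes for bosonic strings \cite{KSS,HS,Kn2}, in the case of \cite{Kn2} for every topology. To our knowledge, however, the higher genus correlators of the model of \cite{DGGK} have not been computed, and the solutions of its Ward identities have not been classified at any genus.
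\smallskip

In this paper we do both. We show that, near any cover of any genus, the Ward identities have exactly one solution up to a constant, and that they force all correlators to vanish elsewhere. This includes all descendants, and it needs no assumption about the kind of distribution that may appear. The ground state correlator is given in eq.~\eqref{main}, which contains no unknown function. On the sphere we then prove the conjecture of \cite{DGGK}, see eq.~\eqref{full}. The form of the weight on the sphere is familiar from \cite{DKN,DE,EG}; what is new in that case is that no other answer is possible.

Several of our tools are borrowed. Writing states as delta functions of free fields goes back to \cite{VV2}, and it was applied to spectral flow in \cite{DKN,KSS}. Integrals over spaces of holomorphic sections are familiar from twistor string theory \cite{Be}. The main external inputs are the bosonisation formula of \cite{VV} and, for the conjecture, a theorem of Liu and Osserman \cite{LO}. Like those of \cite{DGGK}, our results concern world-sheet correlators at distinct boundary points. We do not assemble the full hybrid string amplitude.
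\medskip

Section~\ref{sec:setup} states the Ward identities and the facts about fermions that we need. The main claim is formulated and proved in Section~\ref{sec:main}, and its consequences are drawn in Section~\ref{sec:cons}. Section~\ref{sec:ex} contains examples and Section~\ref{sec:concl} our conclusions. Two technical steps are carried out in the appendices.

\section{The world-sheet theory}\label{sec:setup}

We use the conventions of \cite{DGGK}. The symplectic bosons $\xi^\pm,\eta^\pm$ have weight $\frac12$ and total central charge $c=-2$, and they satisfy $[\xi^\alpha_r,\eta^\beta_s]=\epsilon^{\alpha\beta}\delta_{r,-s}$. Boundary translations are generated by $J^+_0=(\eta^+\xi^+)_0$. The fermions of the model commute with $J_0^+$, so they only contribute an ordinary free fermion correlator that is independent of the $x_i$. We omit this factor.

The world-sheet $\Sigma$ has genus $g$. It carries $n\geq1$ vertex operators at points $z_i$, with spectral flows $w_i\geq1$ and distinct boundary positions $x_i\in\mathbb{C}$, as well as $\nu$ fields $W(u_\alpha)$. We call the $z_i$ and $u_\alpha$ the punctures, and set
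\begin{equation}\label{nuN}
\nu=n+2g-2>0\ ,\qquad N=1-g+\sum_{i=1}^n\frac{w_i-1}{2}\ ,\qquad\text{so that}\quad\sum_iw_i=2N+\nu\ .
\end{equation}
We fix a spin structure with square root branch points at the $z_i$ with even $w_i$. Its existence requires $N\in\mathbb{Z}$.

\subsection{States as wave functions}

The modes of $\xi^\pm$ commute. We may thus write states as generalised functions of them, with $\eta^\pm_{-r}=\pm\partial/\partial\xi^\mp_r$. At $z_i$ we put $\hat\xi^-=\xi^-+x_i\xi^+$, as well as $p_i=\xi^+_{w_i/2}$ and $q_i=-\hat\xi^-_{-w_i/2}$. Then
\begin{equation}\label{wave}
V^{w_i}_{m_1^i,m_2^i}=p_i^{2m_2^i}\,q_i^{-2m_1^i}\prod_{r>\frac{w_i}2}\delta(\xi^+_r)\prod_{r>-\frac{w_i}2}\delta(\hat\xi^-_r)\ ,\qquad W=\prod_{r\geq-\frac12}\delta(\xi^+_r)\,\delta(\xi^-_r)\ .
\end{equation}
This is just a notation for the representations of \cite[Section~2]{DGGK}, as one sees by acting with the modes. We take the labels to be real. The spin and the boundary weight are
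\begin{equation}
j_i=m_1^i-m_2^i\ ,\qquad h_i=m_1^i+m_2^i+\frac{w_i}2\ ,\qquad\text{and we write}\quad h_i^0=\frac{w_i^2-1}{4w_i}\ .
\end{equation}
The $U_0$ charge of $V$ is $j_i-\frac12$, that of $W$ is $1$, and that of $\xi^\pm$ is $-\frac12$. All delta functions are holomorphic ones. They obey $f\delta(f)=0$ and $\int df\,\delta(f)=1$, and their Jacobians carry no absolute value.

We call the modes inside the delta functions of \eqref{wave} \emph{forbidden}. A general state $\Phi$ is a finite sum of terms obtained from a product of the states \eqref{wave}, one at each puncture, by three operations. We may multiply by integer powers of $p_i$ and $q_i$, multiply by the other non-forbidden modes, and differentiate the delta functions. The largest number of derivatives that occurs in a term is the \emph{degree} of $\Phi$. It counts the $\eta$ oscillators before spectral flow. Forbidden modes lower the degree, and $p_i$ and $q_i$ are invertible.

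\subsection{The Ward identities}\label{sec:ward}

The correlators depend on the $x_i$, on the $u_\alpha$, and on local coordinates $\sfm$ on the $(3g-3+n)$-dimensional Teichm\"uller space of $(\Sigma;z_i)$. We choose a coordinate $t$ at each puncture, depending holomorphically on $(\sfm,u)$.

Let $\cW$ be the space of meromorphic spinors, in the chosen spin structure, that are regular away from the punctures. We identify them with their Laurent expansions at the punctures. A derivative $\partial_A$ with respect to $(\sfm,u)$ is represented by vector fields $v_A(t)\partial_t$ near the punctures \cite{AGMV}, in the sense that
\begin{equation}\label{KS}
\partial_As-\cL_{v_A}s\in\cW\ ,\qquad\cL_v=v\,\partial_t+\tfrac12\partial_tv\ ,
\end{equation}
for every holomorphic family $s\in\cW$. We write $\xi[s]$ for the sum over the punctures of $\Res(s\,\xi)$, and similarly for other fields. The Ward identities are
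\begin{subequations}\label{ward}
\begin{align}
\langle\xi^\pm[s]\,\Phi\rangle&=\langle\eta^\pm[s]\,\Phi\rangle=0\qquad(s\in\cW)\ ,\label{W1}\\
\partial_{x_i}\langle\Phi\rangle&=\langle J_0^{+(i)}\Phi\rangle\ ,\label{W2}\\
\partial_A\langle\Phi\rangle&=\bigl\langle\bigl(T-\tfrac c{12}R_B\bigr)[v_A]\,\Phi\bigr\rangle\ ,\label{W3}
\end{align}
\end{subequations}
together with conservation of the $U_0$ charge. The first line says that $\xi^\pm$ and $\eta^\pm$ are regular away from the punctures.

In the last line $R_B$ is the Bergman projective connection, defined in terms of the prime form by $\partial_t\partial_{t'}\log E(t,t')=(t-t')^{-2}+\frac16R_B+\cdots$. This fixes our treatment of the conformal anomaly. It amounts to dividing a correlator by the $c$-th power of the chiral partition function of a free boson. On the sphere $R_B=0$.

\subsection{Fermion correlators}\label{sec:fermions}

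Let $\Omega$, $\cA$ and $\Delta$ be the period matrix, the Abel map and the Riemann class, and let $\sigma$ be the usual nowhere vanishing $\frac g2$-differential \cite{Fay,VV}. All points are lifted to the universal cover. The quantity
\begin{equation}\label{C}
\mathcal{C}=\frac{\theta\bigl(\sum_{I=1}^g\cA(\zeta_I)-\cA(\zeta_0)-\Delta\bigr)\prod_{I<J}E(\zeta_I,\zeta_J)\prod_I\sigma(\zeta_I)}{\det d\cA_I(\zeta_J)\;\sigma(\zeta_0)\prod_IE(\zeta_I,\zeta_0)}
\end{equation}
does not depend on the points. For a divisor $D=\sum_kd_k\zeta_k$ of degree $Q(g-1)$ we define
\begin{equation}\label{bos}
\begin{gathered}
G_Q(D)=\mathcal{C}^{-Q^2}\prod_{k<l}E(\zeta_k,\zeta_l)^{d_kd_l}\prod_k\sigma(\zeta_k)^{Qd_k}\ ,\qquad e_Q(D)=\cA(D)-Q\Delta\ ,\\
Z_Q(D)=\theta[\delta]\bigl(e_Q(D)\bigr)\,G_Q(D)\ .
\end{gathered}
\end{equation}
The bosonisation formula \cite{VV} states that $Z_Q(D)$ is the correlator of a fermion pair $(\psi,\chi)$ of weights $\frac{1\pm Q}2$, with operators of charge $d_k$ at the $\zeta_k$. It obeys \eqref{W3} with $c=1-3Q^2$. Here $\psi\sim t^{d_k}$ near $\zeta_k$, so that $d_k=\pm1$ describes $\psi$ and $\chi$ themselves. The characteristic $\delta$ encodes the spin structure.

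For $D$ of another degree there are zero modes. Let $s_l$ be a basis for those of $\psi$ (with divisor $\geq D$) and $\tilde s_l$ a basis for those of $\chi$ (with divisor $\geq-D$). We define the number $Z_Q(D;s,\tilde s)$ by
\begin{equation}\label{zm}
Z_Q\Bigl(D+\sum_k\zeta_k-\sum_k\zeta'_k\Bigr)=Z_Q(D;s,\tilde s)\,\det s_l(\zeta_k)\,\det\tilde s_l(\zeta'_k)\ .
\end{equation}
Two cases will be needed,
\begin{equation}\label{mu}
Z_{-1}(0;1,d\cA)=\pm1\ ,\qquad\mu\equiv Z_{-3}\Bigl(\sum_iz_i;\emptyset,\mathfrak{q}\Bigr)\ .
\end{equation}
The first is a restatement of \eqref{C}. In the second, the $\mathfrak{q}_l$ are the quadratic differentials dual to the $\partial/\partial\sfm_l$ under the residue pairing. Thus $\mu\,d\sfm$ is the chiral $bc$ ghost measure, i.e.\ the Mumford form.

Finally, let $\varphi$ be a meromorphic differential of weight $Q'/2$ that is single-valued up to signs, with $\dv\varphi=\sum_kd_k'\zeta_k$. It can be written as
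\begin{equation}\label{phi}
\varphi(\zeta)=\kappa\,e^{-2\pi i\varepsilon\cdot\cA(\zeta)}\sigma(\zeta)^{Q'}\prod_kE(\zeta,\zeta_k)^{d'_k}\ ,\qquad e_{Q'}(\dv\varphi)=\Omega\varepsilon+\varepsilon'\ ,
\end{equation}
with constant real vectors $\varepsilon,\varepsilon'$. We set
\begin{equation}\label{K}
K(\varphi)=\kappa^{1-g}\,e^{2\pi i\varepsilon\cdot\Delta}\,\mathcal{C}^{-2Q'}\prod_k\sigma(\zeta_k)^{d'_k}\ ,
\end{equation}
which is multiplicative in $\varphi$. We also write $\varphi[D]=\prod_k\varphi_k^{d_k}$, where $\varphi_k$ is the leading Laurent coefficient of $\varphi$ at $\zeta_k$. In Appendix~\ref{app:mult} we show that
\begin{equation}\label{mult}
Z_{Q+Q'}\bigl(D+\dv\varphi;\varphi s,\tilde s/\varphi\bigr)\doteq\varphi[D]\;\varphi[\dv\varphi]^{\frac12}\,K(\varphi)^{Q+\frac{Q'}2}\,Z_Q(D;s,\tilde s)\ ,
\end{equation}
where $\doteq$ denotes equality up to a constant phase.

\section{The exact solution of the Ward identities}\label{sec:main}

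\subsection{The covering locus}\label{sec:locus}

We begin with a classical problem. Let $\cE$ be the rank two bundle whose local sections are the pairs of spinors $P=(P^+,P^-)$ with no forbidden Laurent coefficients,
\begin{equation}\label{E}
P^+=\mathcal{O}\bigl(t^{-\frac{w_i+1}2}\bigr)\ ,\quad P^-+x_iP^+=\mathcal{O}\bigl(t^{\frac{w_i-1}2}\bigr)\quad\text{at }z_i\ ,\qquad P^\pm=\mathcal{O}(t)\quad\text{at }u_\alpha\ .
\end{equation}
The conditions on $P^+$ alone define a line bundle $L$ of degree $N$. For a global section of $\cE$ we consider the Wronskian
\begin{equation}\label{wr}
\omega^2=P^-\partial P^+-P^+\partial P^-=(P^+)^2\,\partial\Gamma\ ,\qquad\Gamma=-P^-/P^+\ .
\end{equation}
This quadratic differential behaves as $w_ip_iq_i/t^2$ at $z_i$, and it vanishes at least to second order at each $u_\alpha$. Since $2\nu-2n=4g-4$, it is either zero or has divisor exactly $2\sum u_\alpha-2\sum z_i$.

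In the second case all $p_i$ and $q_i$ are non-zero, and $P$ vanishes nowhere as a section of $\cE$. Moreover $\Gamma$ is a covering map of degree $N$, with no critical points except for
\begin{equation}
\Gamma=x_i+a_i\,t^{w_i}+\cdots\ ,\qquad a_i=q_i/p_i\ .
\end{equation}
Its poles $\lambda_1,\ldots,\lambda_N$ are simple, and we call their residues $\rho_a$. The one-form $\omega$ is single-valued up to signs. It has simple zeros at the $u_\alpha$ and simple poles at the $z_i$, with residues $r_i$ that satisfy $r_i^2=w_ip_iq_i$.

We call the set of $(\sfm,u,x)$ for which such a $P$ exists the \emph{covering locus} $\cX$. By the Riemann existence theorem a cover deforms uniquely with its branch points. Together with Abel's theorem this shows that $\cX$ is locally given by the $4g-3+n$ independent equations
\begin{equation}\label{f}
\sfm-\sfm_\Gamma(x)=0\ ,\qquad\mathbf{e}\equiv\sum_\alpha\cA(u_\alpha)-\sum_i\cA(z_i)-2\Delta-\Omega\varepsilon-\varepsilon'=0\ .
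\end{equation}
Here the half-period $\Omega\varepsilon+\varepsilon'$ is fixed by the requirement that $\omega/\sqrt{\partial\Gamma}$ has the chosen spin structure. That the $u_\alpha$ are constrained for $g>0$ was noticed in \cite{Kn}.

Every cover occurs for every spin structure. Indeed, a cover has $n\geq2$, so $L(-\sum\lambda_a+\sum u_\alpha)$, which does not depend on the $u_\alpha$, has degree $\nu\geq2g$. It therefore has no base points, and we may take the $u_\alpha$ to be the zeros of a generic section.

Now suppose that $P\neq0$ has vanishing Wronskian. Then $P$ is a constant vector times a section of $L$. Since the $x_i$ are distinct, this section vanishes to order $w_i$ at every $z_i$ with at most one exception $z_j$. By \eqref{nuN} this is impossible if $w_j\leq N$. We thus have two cases.
\begin{itemize}
\item[(a)] All $w_j\leq N$. Then every non-zero global section has $p_1\neq0$. Hence $H^0(\cE)$ is one-dimensional on $\cX$, and it is zero elsewhere.
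\item[(b)] Some $w_j>N$. Then $P^-+x_jP^+$ is a section of $L(-w_jz_j)$ and must vanish, so $\cX$ is empty.
\end{itemize}

\subsection{The main claim}\label{sec:claim}

Let $\Phi_0$ be a product of the ground states \eqref{wave} with vanishing $U_0$ charge, $\sum_ij_i=\frac n2-\nu$. (If the representations contain no such state, all correlators vanish.) We claim the following, for all $g$, $n$ and $w_i$.

\emph{Every solution of the Ward identities \eqref{ward} vanishes away from $\cX$. Near each point of $\cX$ there is a non-zero solution. It is unique up to one constant $C_\Gamma$, which is common to all states. For the ground states it equals}
\begin{equation}\label{main}
\boxed{\begin{aligned}
\Bigl\langle\prod_{\alpha=1}^{\nu}W(u_\alpha)\prod_{i=1}^nV^{w_i}_{m_1^i,m_2^i}(x_i;z_i)\Bigr\rangle&=\sum_\Gamma C_\Gamma\,\cT_\Gamma\prod_{i=1}^na_i^{h_i^0-h_i}\Bigl(\frac{w_i}{r_i^2}\Bigr)^{j_i}\\
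&\quad\times\frac{K(\omega)^2}{\prod_\alpha\partial\omega(u_\alpha)}\;\frac{\delta^{g}(\mathbf{e})\,\delta^{3g-3+n}(\sfm-\sfm_\Gamma)}{\mu}
\end{aligned}}
\end{equation}
\emph{where}
\begin{equation}\label{T}
\cT_\Gamma=K(\partial\Gamma)^{\frac12}\prod_{a=1}^N\rho_a^{-\frac12}\prod_{i=1}^nw_i^{-\frac{w_i+1}4}a_i^{-\frac{w_i-1}{4w_i}}\ .
\end{equation}
\emph{For a state of degree $d$ it is given by the integral \eqref{int}, and it contains at most $d$ derivatives of the delta functions.}

The normalisation of $\omega$ drops out of \eqref{main} because $\Phi_0$ is neutral. The branches of the powers that depend on $j_i$ and $h_i$ are those of $p_i^{2m_2^i}q_i^{-2m_1^i}$.

Uniqueness has the following precise meaning. Let $f_A$ be the functions in \eqref{f}, and complete them to a coordinate system $(f,y)$, where $y$ consists of the $x_i$ and $\nu-g$ of the $u_\alpha$. We allow the correlators to lie in any space on which holomorphic functions and derivatives act, for instance that of Schwartz distributions. Every solution then arises from ours by replacing $C_\Gamma\,\delta(f)$ with an element $\mathfrak{d}$ that obeys the defining equations of a constant multiple of $\delta(f)$,
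\begin{equation}\label{dd}
f_A\,\mathfrak{d}=0\ ,\qquad\partial_y\mathfrak{d}=0\ .
\end{equation}

\subsection{Transversality}\label{sec:trans}

The proof starts by turning \eqref{E} into a finite linear system. Let $\mathcal{V}\subset\cW$ consist of the spinors with divisor $\geq-M$, where the cut-off $M$ is a large divisor supported at the punctures. Any polar part beyond the cut-off is then realised by an element of $\cW$, and $\mathcal{V}$ has a basis $s_l$ that depends holomorphically on $(\sfm,u)$. For $P^\pm=\sum_lc_l^\pm s_l$, the conditions \eqref{E} become
\begin{equation}
\sfM(\sfm,u,x)\,c=0\ ,\qquad\ker\sfM=H^0(\cE)\ ,\qquad\operatorname{coker}\sfM=H^1(\cE)\ .
\end{equation}
Concretely, $H^1(\cE)$ is the space of forbidden Laurent coefficients, modulo those of $\cW\oplus\cW$.

At a point of $\cX$ the nowhere vanishing section $P$ gives an exact sequence
\begin{equation}
0\longrightarrow\mathcal{O}\xrightarrow{\ P\ }\cE\xrightarrow{\ \omega^{-2}P\wedge\ }T_\Sigma\Bigl(-\sum z_i\Bigr)\longrightarrow0\ .
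\end{equation}
The last bundle has degree $-\nu$ and hence no sections. Therefore
\begin{equation}\label{H1}
0\longrightarrow H^1(\mathcal{O})\longrightarrow H^1(\cE)\longrightarrow H^1\Bigl(T_\Sigma\bigl(-\textstyle\sum z_i\bigr)\Bigr)\longrightarrow0\ ,
\end{equation}
and $\dim H^1(\cE)=4g-3+n$.

By \eqref{KS}, the class of $(\partial_A\sfM)c$ in $H^1(\cE)$ is that of $\cL_{v_A}P$. The key fact is that \emph{these classes span $H^1(\cE)$}. Since $P\wedge\cL_vP=\pm v\,\omega^2$, the image of $\cL_{v_A}P$ on the right of \eqref{H1} is, up to sign, the Kodaira--Spencer class of $\partial_A$. The $\partial/\partial\sfm$ thus span the quotient. Moving $u_\alpha$ corresponds to $v=\partial_t$ at $u_\alpha$, where $\partial_tP=P/t$ up to allowed terms. This gives the class $1/t\in H^1(\mathcal{O})$, whose pairing with a holomorphic one-form is the value of that form at $u_\alpha$. No non-zero holomorphic one-form has $\nu>2g-2$ zeros, so these classes span $H^1(\mathcal{O})$.

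Near a point of $\cX$ the kernel of $\sfM$ is at most one-dimensional. Gaussian elimination with holomorphic coefficients therefore turns the rows of $\sfM c$ into
\begin{equation}\label{gauss}
c-p_1\,c_\Gamma(\sfm,u,x)\qquad\text{and}\qquad p_1f_A(\sfm,u,x)\ ,\quad A=1,\ldots,4g-3+n\ .
\end{equation}
On $\cX$ the vector $c_\Gamma$ describes the section $P$ with $p_1=1$. The $f_A$ in \eqref{gauss} vanish precisely on $\cX$, and we have just shown that their differentials are independent. We may thus take them to be the functions in \eqref{f}.

\subsection{An integral representation}\label{sec:exist}

To construct a solution, we drop from the wave function of $\Phi$ the delta functions of the modes beyond the cut-off, and integrate what is left over global spinors,
\begin{equation}\label{int}
I(\Phi)=\frac1{Z_{\mathcal{V}}^2}\int\prod_ldc_l^+dc_l^-\;\Phi\Bigl(\xi^\pm=\sum_lc_l^\pm s_l\Bigr)\ ,\qquad Z_{\mathcal{V}}=Z_0(-M;s,\emptyset)\ .
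\end{equation}
By \eqref{gauss}, the delta functions in $\Phi$ have independent arguments and fix all variables except for the overall scale $p_1$. We integrate this scale with $\frac1{2\pi i}\oint dp_1$. The result is a finite sum of derivatives of $\delta(f)$, of order at most the degree of $\Phi$.

Under a rescaling of $c$, the measure and the delta functions together have weight $1-(4g-3+n)$. The powers of $p_i$ and $q_i$ in $\Phi_0$ have weight $-2\sum j_i=4g-4+n$. These add up to zero, so the contour integral imposes exactly the conservation of $U_0$ charge, and
\begin{equation}\label{Ny}
I(\Phi_0)=\mathcal{N}(y)\,\delta(f)
\end{equation}
with $\mathcal{N}$ holomorphic and nowhere zero.

The factor $Z_{\mathcal{V}}^{-2}$ makes \eqref{int} independent of the basis. It is also independent of $M$. Raising the cut-off by one step adds a basis element, which we normalise to have unit leading coefficient. This adds two integrals $\int dc\,\delta(c)$, and by the fermion OPE it changes $Z_{\mathcal{V}}$ at most by a sign.

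We can now check the Ward identities. The operator $\xi^\pm[s]$ vanishes on global spinors by the residue theorem. The operator $\eta^\pm[s]$ is a total derivative once $M$ is so large that $s\in\mathcal{V}$. This proves \eqref{W1}. Eq.~\eqref{W2} holds because $x_i$ only enters through the wave function, on which $\partial_{x_i}=\sum_r\xi_r^+\partial/\partial\xi_r^-=J_0^+$. Eq.~\eqref{W3} is verified in Appendix~\ref{app:T}.

\subsection{Uniqueness}\label{sec:unique}

Now let $\langle\,\cdot\,\rangle$ be any solution. The argument that follows is an explicit version of Kashiwara's description of $D$-modules supported on a submanifold.

By Serre duality, a linear combination of $\xi$ modes that vanishes on $\mathcal{V}\oplus\mathcal{V}$ is a sum of operators $\xi^\pm[s]$ and of modes beyond the cut-off. The former vanish in correlators. The latter lower the degree, as do the forbidden modes that make up the rows of $\sfM c$. This gives us a substitution rule: \emph{inside correlators, and up to states of lower degree, we may replace $\xi^\pm$ by $\sum_lc_l^\pm s_l$, where the $c^\pm_l$ are commuting operators with $\sfM c=0$.}

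Away from $\cX$, one of the $q_j$ is locally a holomorphic combination of the rows of $\sfM c$. In case (a) this holds because $\sfM$ is injective. In case (b) it holds because the conditions on $P^-+x_jP^+$ form an injective system by themselves. Thus $\Phi=q_j(q_j^{-1}\Phi)$ has the same correlator as a state of lower degree, and by induction all correlators vanish.

Near $\cX$, eq.~\eqref{gauss} allows us to replace $\xi$ by $p_1P$, where $P$ has coefficients $c_\Gamma$, and to set $f_A$ to zero. In degree zero there are no correction terms. Hence
\begin{equation}\label{fzero}
f_A\langle\Phi_0\rangle=0\ ,
\end{equation}
and the correlator of any neutral state of degree zero is a known multiple of $\langle\Phi_0\rangle$. We now show by induction that, for a state of degree $d$,
\begin{equation}\label{span}
\langle\Phi\rangle=\sum_{|k|\leq d}\gamma_k(y)\,\partial_f^k\langle\Phi_0\rangle\ ,
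\end{equation}
with holomorphic $\gamma_k$ that depend on $\Phi$ but not on the solution. Because of \eqref{fzero}, expressions of this form are closed under multiplication by holomorphic functions.

Up to lower degree, $\Phi$ is a sum of terms $\partial[X]\Phi'$. Here $\Phi'$ has degree $d-1$, and $\partial[X]$ is the derivative along a pair $X$ of Laurent polynomials. Only the forbidden coefficients of $X$ matter. By Section~\ref{sec:trans} they agree with those of
\begin{equation}
(s^+,s^-)+\sum_A\gamma^A\cL_{v_A}P
\end{equation}
for some $s^\pm\in\cW$ and holomorphic $\gamma^A$, where $v_A$ represents $\partial/\partial f_A$. The derivative along $(s^+,s^-)$ is $\eta^+[s^-]-\eta^-[s^+]$, which vanishes in correlators. The part of $T[v_A]$ that raises the degree is the derivative along the forbidden coefficients of $\cL_{v_A}\xi$, and by the substitution rule this equals $p_1\partial[\cL_{v_A}P]$. Thus, up to correlators of degree at most $d-1$,
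\begin{equation}
\bigl\langle\partial[X]\Phi'\bigr\rangle=\sum_A\gamma^A\bigl\langle T[v_A]\,p_1^{-1}\Phi'\bigr\rangle=\sum_A\gamma^A\frac{\partial}{\partial f_A}\bigl\langle p_1^{-1}\Phi'\bigr\rangle\ .
\end{equation}
This proves \eqref{span}.

By \eqref{W2} and \eqref{W3}, $\partial_y\langle\Phi_0\rangle$ is itself the correlator of some state, so it has the form \eqref{span}. The coefficients are the same for all solutions, and we can read them off from \eqref{Ny} because the $\partial_f^k\delta(f)$ are linearly independent. This gives $\partial_y\langle\Phi_0\rangle=(\partial_y\log\mathcal{N})\langle\Phi_0\rangle$. Hence $\mathfrak{d}=\langle\Phi_0\rangle/\mathcal{N}$ obeys \eqref{dd}, and \eqref{span} expresses all other correlators in terms of it.

\subsection{Evaluating the integral}\label{sec:eval}

It remains to compute $\mathcal{N}$. On the support of the delta functions the powers in \eqref{wave} give
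\begin{equation}\label{pq}
\prod_ip_i^{2m_2^i}q_i^{-2m_1^i}=\prod_i\Bigl(\frac{w_i}{r_i^2}\Bigr)^{j_i}a_i^{\frac{w_i}2-h_i}\ ,
\end{equation}
and the rest is a Jacobian. We may assume that no $u_\alpha$ is a pole of $\Gamma$. This can be arranged by a small M\"obius transformation of the $x_i$, and the general case follows by continuity.

To factorise the Jacobian we insert $1=\prod_a\int d\lambda_a\,\partial P^+(\lambda_a)\,\delta(P^+(\lambda_a))$ near the poles of $\Gamma$, and we count the $\lambda_a$ among the punctures. The constraints then fall into two groups, associated with the divisors
\begin{equation}
D_+=\sum_\alpha u_\alpha+\sum_a\lambda_a-\sum_i\tfrac{w_i+1}2z_i\ ,\qquad D_-=\sum_\alpha u_\alpha+\sum_i\tfrac{w_i-1}2z_i\ .
\end{equation}
The first group says that $\dv P^+\geq D_+$. The second says that $\dv P^-\geq D_-$, with source terms $x_iP^+$ at the $z_i$.

The first group does not involve $c^-$. It is solvable precisely if $D_+$ is the divisor of a spinor. These are $g$ conditions $\mathbf{e}'=0$, where $\mathbf{e}'$ differs from $\mathbf{e}$ by a function of $(\sfm,\lambda)$. In the variables $(c^+,\mathbf{e}')$ and $(c^-,\sfm,\lambda)$ the Jacobian is therefore block triangular, and
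\begin{equation}\label{NJ}
\mathcal{N}\doteq\frac{\prod_a\partial P^+(\lambda_a)}{J_+J_-}\prod_ip_i^{2m_2^i}q_i^{-2m_1^i}\ ,
\end{equation}
where $J_\pm$ is $Z_{\mathcal{V}}$ times the determinant of the corresponding block.

Each $J_\pm$ is a fermion correlator. Let $\ell_r$ be the Laurent coefficients whose vanishing imposes $\dv\geq D$ on $\mathcal{V}$. We include the zero mode $s$, if there is one, in the basis of $\mathcal{V}$. Let $X_A$ be the variations of the constraints with respect to the remaining variables of the block, and let $\tilde s_A$ be the $\chi$ zero modes dual to them under the residue pairing. Then
\begin{equation}\label{wick}
Z_{\mathcal{V}}\,\det\bigl(\ell_r(s_l)\,\big|\,\ell_r(X_A)\bigr)=\pm Z_0(D;s,\tilde s)\ ,
\end{equation}
where $s_l$ runs over the other basis elements. To see this, note that the fermion state with divisor $D$ arises from that with divisor $-M$ by applying all the modes $\ell_r(\psi)$. We insert one $\psi$ for the zero mode, as well as the operators $\chi[X_A]$. The latter annihilate the state with divisor $-M$, and $\{\chi[X_A],\ell_r(\psi)\}=\ell_r(X_A)$. Wick's theorem then gives the left-hand side of \eqref{wick}, while \eqref{zm} gives the right-hand side.

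In the first block the zero mode is $P^+$. Moving $u_\alpha$ gives the variation $P^+/t$, whose pairing with $d\cA_I/P^+$ is $\partial\mathbf{e}'_I/\partial u_\alpha$. Thus $\tilde s_I=d\cA_I/P^+$. We can now use \eqref{mult} with $Q=-1$, $Q'=1$ and $D=0$, together with \eqref{mu}, to find
\begin{equation}
J_+\doteq P^+[\dv P^+]^{\frac12}\,K(P^+)^{-\frac12}\ .
\end{equation}

In the second block we vary $(\sfm,\lambda)$ at fixed $\mathbf{e}'$, with vector fields $v$. The first group stays satisfied, so $\dot P^+=\cL_vP^++s^+$ obeys its conditions for some global spinor $s^+$. The variation of $P^-=-\Gamma P^+$ is only defined up to global spinors, and we may take it to be
\begin{equation}
\cL_vP^--\Gamma s^+=-\Gamma\dot P^+-v\,\varphi\ ,\qquad\varphi=P^+\partial\Gamma\ .
\end{equation}
The pair $(\dot P^+,-\Gamma\dot P^+)$ obeys all the constraints, so only $-v\varphi$ contributes. The dual zero modes are therefore $\mathfrak{q}/\varphi$, where the $\mathfrak{q}$ are the quadratic differentials dual to $\partial/\partial\sfm$ and $\partial/\partial\lambda_a$. Adding the points $\lambda_a$ does not change the ghost measure $\mu$, as one sees by taking the residues of \eqref{zm} at $\zeta'_a=\lambda_a$. Since
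\begin{equation}
\dv\varphi=\sum_\alpha u_\alpha-\sum_a\lambda_a+\sum_i\tfrac{w_i-3}2z_i=D_--\sum_iz_i-\sum_a\lambda_a\ ,
\end{equation}
eq.~\eqref{mult} with $Q=-3$ and $Q'=3$ gives
\begin{equation}
J_-\doteq\mu\;\varphi\Bigl[\sum z_i+\sum\lambda_a\Bigr]\,\varphi[\dv\varphi]^{\frac12}\,K(\varphi)^{-\frac32}\ .
\end{equation}

Finally we collect the factors in $\prod_a\partial P^+(\lambda_a)/(J_+J_-)$. Apart from $\mu^{-1}$ they are, up to phases,
\begin{equation}
\begin{aligned}
\text{at }\lambda_a:&\quad\partial P^+\cdot(\partial P^+)^{-\frac12}(\rho_a\,\partial P^+)^{-\frac12}=\rho_a^{-\frac12}\ ,\\
\text{at }u_\alpha:&\quad(\partial P^+)^{-\frac12}(\partial P^+\,\partial\Gamma)^{-\frac12}=\partial\omega(u_\alpha)^{-1}\ ,\\
\text{at }z_i:&\quad p_i^{\frac{w_i+1}4}(p_iw_ia_i)^{-\frac{w_i+1}4}=(w_ia_i)^{-\frac{w_i+1}4}\ ,\\
\text{overall}:&\quad K(P^+)^{\frac12}K(P^+\partial\Gamma)^{\frac32}=K(\omega)^2K(\partial\Gamma)^{\frac12}\ .
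\end{aligned}
\end{equation}
Together with \eqref{pq}, the power of $a_i$ is $\frac{w_i-1}4-h_i=h_i^0-h_i-\frac{w_i-1}{4w_i}$. This gives \eqref{main} and completes the proof. It also shows that the integral \eqref{int} has $|C_\Gamma|=1$ for every cover.

\section{Consequences}\label{sec:cons}

\subsection{The incidence relation for descendants}

In a correlator of degree zero, \eqref{int} allows us to replace any number of $\xi$ fields by their classical values
\begin{equation}
\xi^+=\frac{\omega}{\sqrt{\partial\Gamma}}\ ,\qquad\xi^-=-\frac{\Gamma\,\omega}{\sqrt{\partial\Gamma}}\ .
\end{equation}
Classical solutions of this type were studied on the sphere in \cite{BGMR}. The combination $\xi^-+\Gamma\xi^+$, with $\Gamma$ extended holomorphically off $\cX$, vanishes on the support of the delta functions in \eqref{int}. Each insertion of it thus removes one derivative, and for a state of degree $d$
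\begin{equation}\label{inc}
\Bigl\langle\prod_{k=0}^{d}\bigl(\xi^-(\zeta_k)+\Gamma(\zeta_k)\,\xi^+(\zeta_k)\bigr)\,\Phi\Bigr\rangle=0\ .
\end{equation}
The incidence relation of \cite{DGGK,Kn} is the case $d=0$.

The correlators with one insertion of $\eta^\pm_{1/2}W$ have $d=1$. They are therefore uniquely determined, and they involve only $\delta$ and $\delta'$. This justifies the ansatz of \cite[Appendix~D]{DGGK}, and it answers the uniqueness question raised there.

\subsection{The symmetric orbifold weight}\label{sec:tau}

Next we identify $\cT_\Gamma$. It follows from \eqref{phi} and \eqref{K} that $K(\varphi)$ has conformal weight $\frac12d_k'$ at $\zeta_k$. Since $a_i$ has weight $w_i$ and $\rho_a$ has weight $-1$, the function $\cT_\Gamma$ does not depend on the local coordinates. We choose $t=(\Gamma-x_i)^{1/w_i}$ at $z_i$ and $t=1/\Gamma$ at $\lambda_a$, and we use $\Gamma$ as the coordinate elsewhere.

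All leading coefficients of $\partial\Gamma$ are then constant. Let $D$ be a generic divisor of degree zero, held at fixed values of $\Gamma$. By \eqref{mult},
\begin{equation}
\cT_\Gamma^2\propto K(\partial\Gamma)\propto\frac{Z_2(D+\dv\partial\Gamma)}{Z_0(D)}\ .
\end{equation}
Moving $x_i$ deforms the covering surface by the vector field $\partial/\partial\Gamma$ around $z_i$, and we may apply \eqref{W3} to both fermion correlators. They have the same propagator in the coordinate $\Gamma$. Their stress tensors thus differ by a total derivative, which does not contribute to the contour integral. Their central charges differ by $-12$, and hence
\begin{equation}\label{tau}
\partial_{x_i}\log\cT_\Gamma=\frac6{12}\,\Res_{z_i}\frac{R_B-\{\Gamma,t\}}{\partial_t\Gamma}\,dt\ ,
\end{equation}
where $\{\Gamma,t\}$ is the Schwarzian derivative.

The Bergman tau function $\tau_B$ of Kokotov and Korotkin, see \cite{Ko}, is defined by the same equation with $\frac6{12}$ replaced by $-\frac16$. Thus
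\begin{equation}
\cT_\Gamma\propto\tau_B(\Gamma)^{-3}\ .
\end{equation}
The relation of $\tau_B$ to twist fields is known \cite{GM,Jia}, and it is also visible from \eqref{tau}. If $Z(\sfm)$ is a chiral partition function that obeys \eqref{W3} with $c=6$, then $R_B$ cancels from the derivative of $\cT_\Gamma\,Z(\sfm_\Gamma)$. What is left is the contour integral around $x_i$ of the stress tensor in the coordinate $x=\Gamma$, summed over the sheets. This is the equation that determines twist field correlators \cite{DFMS}. At every genus, the symplectic bosons therefore supply the anomaly factor of a symmetric orbifold with seed central charge $6$.

\subsection{Removing the $W$ fields}

The positions $u_\alpha$ should be unphysical. Let $D=\sum_i(j_i+\frac12)z_i$, which has degree $2-2g$. Applying \eqref{Gmult} with $\varphi=\omega$ and $Q=-2$ gives
\begin{equation}\label{U1}
\frac{K(\omega)^2\prod_ir_i^{-2j_i}}{\prod_\alpha\partial\omega(u_\alpha)}\doteq G_0(D+\dv\omega)^{-2}\cdot e^{2\pi i\,\varepsilon\cdot\Omega\varepsilon+4\pi i\,\varepsilon\cdot e_{-2}(D)}\,G_{-2}(D)^2\ .
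\end{equation}
The multiplicities of $D+\dv\omega$ are the $U_0$ charges. The first factor is thus the higher genus form of the $\mathfrak{u}(1)$ contribution that is divided out in \cite[Section~5]{DGGK}. The second factor does not involve the $u_\alpha$, which then only appear in $\delta^g(\mathbf{e})$.

\subsection{The full correlator on the sphere}\label{sec:sphere}

On the sphere $E(z,z')=z-z'$ and $\sigma=\mathcal{C}=1$, so that $K(\varphi)=\kappa$. We fix $z_1,z_2,z_3$ and take $\sfm=(z_4,\ldots,z_n)$. Then $\mu\doteq z_{12}z_{13}z_{23}$, and
\begin{equation}\label{omega0}
\omega=\frac{\prod_\alpha(z-u_\alpha)}{\prod_i(z-z_i)}\ ,\qquad\partial\Gamma=\kappa_\Gamma\,\frac{\prod_i(z-z_i)^{w_i-1}}{\prod_a(z-\lambda_a)^2}\ .
\end{equation}
Eq.~\eqref{main} becomes
\begin{equation}\label{sphere}
\langle\Phi_0\rangle=F\,\sum_\Gamma C_\Gamma\Bigl(\frac{\kappa_\Gamma}{\prod_a\rho_a}\Bigr)^{\frac12}\prod_{i=1}^nw_i^{-\frac{w_i+1}4}a_i^{\frac{w_i-1}4-h_i}\prod_{i=4}^n\delta(z_i-z_i^\Gamma)\ ,
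\end{equation}
where $z_i^\Gamma(x)$ are the positions for which the cover exists, and
\begin{equation}
F\doteq\frac{\prod_iw_i^{j_i}}{z_{12}z_{13}z_{23}}\prod_{i<k}z_{ik}^{2j_i+2j_k}\prod_{i,\alpha}(z_i-u_\alpha)^{1-2j_i}\prod_{\alpha<\beta}u_{\alpha\beta}^{-2}
\end{equation}
does not depend on $\Gamma$. This determines the function $W_\Gamma$ in \eqref{old}.

Now consider a full correlator, i.e.\ a single-valued Schwartz distribution that obeys the Ward identities of both chiralities. We take the left- and right-moving ground states to have equal labels; all other states in the same representations then follow from \eqref{span}. By Section~\ref{sec:unique} the correlator is $|\mathcal{N}|^2\mathfrak{d}$, where $\mathfrak{d}$ is annihilated by $f_A$, $\bar f_A$, $\partial_y$ and $\partial_{\bar y}$. Hence $\mathfrak{d}$ is a locally constant multiple of $\delta^{(2)}(f)$. Since $|\mathcal{N}|^2$ is single-valued and non-zero, this multiple is a locally constant function on $\cX$.

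It remains to see that $\cX$ is connected. Liu and Osserman \cite[Proposition~1.1 and Theorem~1.2]{LO} proved the following. If $w_i\geq2$ and $\sum_i(w_i-1)=2N-2$, the space of distinct points $z_i\in\mathbb{P}^1$, together with a rational function of degree $N$ ramified to order $w_i$ at $z_i$, is irreducible. (For $N=1$ we have instead the M\"obius group, which is also irreducible.) To obtain $\cX$ we add the freely moving points $u_\alpha$ and $z_i$ with $w_i=1$, restrict to a Zariski open subset, and divide by the world-sheet M\"obius group. Each step preserves irreducibility. There is thus a single constant $C$, and
\begin{equation}\label{full}
\langle\Phi_0\rangle_{\rm full}=C\,|F|^2\sum_\Gamma|\cT_\Gamma|^2\prod_{i=1}^n|a_i|^{-2(h_i-h_i^0)}\prod_{i=4}^n\delta^{(2)}(z_i-z_i^\Gamma)\ .
\end{equation}

The Lunin--Mathur weight $e^{-S_L}$ for $c=6$ \cite{LM} is a positive function on the space of covers, and it also obeys \eqref{tau}. By connectedness it is a constant multiple of $|\cT_\Gamma|^2$. Eq.~\eqref{full} is therefore the formula conjectured in \cite[Section~4.4]{DGGK}. The coefficient called $\tilde W_\Gamma$ there is a constant times the explicit factor $|F|^2$, and in particular it is independent of $\Gamma$.

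\section{Explicit calculations}\label{sec:ex}

\subsection{Unit spectral flow}

For $g=0$ and all $w_i=1$ the integral \eqref{int} can be done by elementary means, which tests Section~\ref{sec:eval}. We may take $M=\sum z_i$ and $s_i=(z-z_i)^{-1}$, for which $Z_{\mathcal{V}}=\pm1$ by Cauchy's determinant formula. The delta functions at the $z_i$ fix $c^-$, so that
\begin{equation}
P^+=\sum_i\frac{p_i}{z-z_i}\ ,\qquad P^-=-\sum_i\frac{x_ip_i}{z-z_i}\ .
\end{equation}
Let $\Lambda(z)$ and $\Lambda(u)$ be the Vandermonde determinants. The conditions $P^+(u_\alpha)=0$ give $P^+=(b_0+b_1z)\,\omega$, with $\omega$ as in \eqref{omega0}. They leave the measure
\begin{equation}
db_0\,db_1\,\frac{\prod_{i,\alpha}(u_\alpha-z_i)}{\Lambda(z)\Lambda(u)}\ .
\end{equation}
We put $x_i=z_i$ for $i\leq3$. Then $P^-(u_\alpha)=b_1-\sum_{i\geq4}(x_i-z_i)p_i/(u_\alpha-z_i)$, and Cauchy's formula gives
\begin{equation}
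\prod_\alpha\delta\bigl(P^-(u_\alpha)\bigr)\doteq\frac{\Lambda(z)}{b_0^{n-3}\,\Lambda(u)\,z_{12}z_{13}z_{23}}\;\delta(b_1)\prod_{i\geq4}\delta(z_i-x_i)\ .
\end{equation}
On the support $q_i=p_i=b_0r_i$. The $b_0$ integral is then $\oint db_0/b_0$, and we obtain $F\prod_{i\geq4}\delta(z_i-x_i)$, in agreement with \eqref{sphere}.

\subsection{Three-point functions}

For $n=3$ we use M\"obius covariance to set $z_i=x_i=(0,1,\infty)$. Then $\omega=\frac{z-u}{z(z-1)}$, with residues $u$, $1-u$ and $-1$, and
\begin{equation}
\langle\Phi_0\rangle\propto u(u-1)\Bigl(\frac{w_1}{u^2}\Bigr)^{j_1}\Bigl(\frac{w_2}{(u-1)^2}\Bigr)^{j_2}w_3^{j_3}\prod_{i=1}^3a_i^{-h_i}\ .
\end{equation}
For $w=(3,3,1)$ the cover is $\Gamma=z^3/(3z^2-3z+1)$, with $a=(1,1,3)$. This reproduces the correlator found from recursion relations in \cite[Section~5.2.1]{DGGK}, including its dependence on the spins.

\subsection{The torus}

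For $g=1$ we use the flat coordinate and fix $z_1$. We have $\Delta=\frac{1+\tau}2$, $\sigma=e^{-i\pi z}$ and $\mathcal{C}\propto e^{-i\pi\tau/4}\eta_D^3$, where $\eta_D(\tau)$ is the Dedekind function. The exponentials cancel in \eqref{K} and \eqref{mu}, leaving $K(\varphi)\propto\eta_D^{-6Q'}$ and $\mu\propto\eta_D^{-24}$. Thus $K(\omega)^2/\mu$ is constant. Absorbing numerical factors into $C_\Gamma$, we find
\begin{equation}
\langle\Phi_0\rangle=\sum_\Gamma C_\Gamma\,\frac{\prod_ia_i^{\frac{w_i-1}4-h_i}\,(w_i/r_i^2)^{j_i}}{\eta_D^6\,\prod_a\rho_a^{1/2}\prod_\alpha\partial\omega(u_\alpha)}\;\delta(\mathbf{e})\,\delta(\tau-\tau_\Gamma)\prod_{i=2}^n\delta(z_i-z_i^\Gamma)\ .
\end{equation}

The simplest case is $w=(2,2,2,2)$, where $(\partial\Gamma)^2=b^2\prod_i(\Gamma-x_i)$ for some $b$ that does not depend on $z$. Then $\rho_a=\pm1/b$ and $a_i=\frac{b^2}4\prod_{k\neq i}x_{ik}$, so $b$ cancels from \eqref{T} and
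\begin{equation}
\cT_\Gamma\propto\eta_D(\tau)^{-6}\prod_{i<k}x_{ik}^{-\frac14}\ .
\end{equation}
The factor $\eta_D^{-6}$ undoes the normalisation of Section~\ref{sec:ward} for a seed theory with $c=6$. The rest is the familiar factor $\prod x_{ik}^{-c/24}$ that relates a correlator of four twist-two fields to the torus partition function \cite{LM}.

\section{Conclusions}\label{sec:concl}

We have solved the free field Ward identities of the $k=1$ string at every genus. Compared with \cite{DGGK,Kn}, the following is new.
\begin{enumerate}
\item[(i)] The complete set of Ward identities is consistent, and it has locally exactly one solution for each cover. The delta function form is derived, and all descendants are included.
\item[(ii)] The coefficient of the delta function is known in closed form, see \eqref{main}. It contains the orbifold weight $\tau_B^{-3}$.
\item[(iii)] On the sphere the full correlator is fixed up to a single constant, see \eqref{full}, and it has the conjectured form.
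\end{enumerate}

Some questions remain open. The Ward identities cannot determine how the overall constant depends on $g$ and on the representations; this requires factorisation, as studied for the bosonic theory in \cite{EG}. At higher genus the space of covers can be disconnected \cite{LO}, so the argument of Section~\ref{sec:sphere} does not relate all the $C_\Gamma$. The integral \eqref{int} gives them equal modulus, but we have not shown that this choice is forced. Finally, the string amplitude also involves the ghosts and the $\mathbb{T}^4$ fields of the hybrid formalism. The measure $\mu$ in \eqref{main} is the one produced by the $bc$ system, and one would expect the remaining fields to turn \eqref{U1} into the correlator of the seed theory. It would be good to show this in detail.

\appendix

\section{Multiplication by a meromorphic differential}\label{app:mult}

In this appendix we derive \eqref{phi} and \eqref{mult}. Up to signs, $E(\zeta,\zeta')$ and $\sigma(\zeta)$ are invariant around the $A$-cycles. Around the cycle $B_I$ they are multiplied by
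\begin{equation}
e^{-i\pi\Omega_{II}-2\pi i(\cA_I(\zeta)-\cA_I(\zeta'))}\qquad\text{and}\qquad e^{i\pi(g-1)\Omega_{II}+2\pi i((g-1)\cA_I(\zeta)-\Delta_I)}\ ,
\end{equation}
respectively. Write $D'=\dv\varphi$. The product $\sigma^{Q'}\prod_kE(\zeta,\zeta_k)^{d_k'}$ then has $B$-multipliers $e^{2\pi i\,e_{Q'}(D')}$, up to constant phases. Its ratio with $\varphi$ has no zeros or poles and has constant multipliers, so it is the exponential of an abelian integral. Comparing the multipliers gives \eqref{phi}.

Next let $D$ have degree $Q(g-1)$. We expand the definition \eqref{bos} and use \eqref{phi} for the cross terms. Prime forms at coincident points are omitted, which corresponds to taking the leading coefficients of $\varphi$. This gives
\begin{equation}\label{bilin}
\frac{G_{Q+Q'}(D+D')}{G_Q(D)\,G_{Q'}(D')}=\varphi[D]\;e^{2\pi i\,\varepsilon\cdot e_Q(D)}\,K(\varphi)^Q\ .
\end{equation}
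For $D=D'$ the left-hand side equals $G_{Q'}(D')^2$, because $\log G$ is quadratic in $(Q,D)$. Hence $G_{Q'}(D')\doteq\varphi[D']^{1/2}e^{i\pi\varepsilon\cdot\Omega\varepsilon}K(\varphi)^{Q'/2}$, and \eqref{bilin} becomes
\begin{equation}\label{Gmult}
G_{Q+Q'}(D+D')\doteq\varphi[D]\,\varphi[D']^{\frac12}K(\varphi)^{Q+\frac{Q'}2}\,e^{i\pi\varepsilon\cdot\Omega\varepsilon+2\pi i\,\varepsilon\cdot e_Q(D)}\,G_Q(D)\ .
\end{equation}

The argument of the theta function is shifted by $\Omega\varepsilon+\varepsilon'$. This produces the inverse of the exponential in \eqref{Gmult}, as well as the change of characteristic that accompanies $\psi\mapsto\varphi\psi$. We thus obtain \eqref{mult} in the absence of zero modes. The general case follows by applying this result to $D+\sum\zeta_k-\sum\zeta_k'$. The extra factors $\prod\varphi(\zeta_k)/\prod\varphi(\zeta'_k)$ account for the change of the bases in \eqref{zm}.

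\section{The stress tensor identity for the integral}\label{app:T}

Here we show that \eqref{int} obeys \eqref{W3}. We suppress the index $\pm$ and write $v=v_A$. A `constant' will mean a function of the parameters and cut-offs that does not depend on the state.

Let $\Pi$ be the projection that drops the Laurent coefficients beyond the cut-off. In $T[v]$ we move the $\xi$ modes beyond the cut-off to the right, where they annihilate $\Phi$, and the other $\xi$ modes to the left. Up to a constant, $T[v]$ then acts as $\partial[\cL_v\Pi\xi]$.

We evaluate $I(T[v]\Phi)$ with a larger cut-off, whose space of spinors is $\mathcal{V}'\supset\mathcal{V}$. We extend the basis by spinors $s_a'$, each of which has a single unit coefficient beyond the original cut-off. The corresponding coordinates $c_a'$ are then modes of $\xi$ with $c_a'\Phi=0$. On $\mathcal{V}'$ we have
\begin{equation}
\partial[\cL_v\Pi\xi]\,\Phi=\sum_lc_l\,\partial[\cL_vs_l]\,\Phi+\sum_ac_a'\,\partial[\cL_v\Pi s_a']\,\Phi\ .
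\end{equation}
The second sum is a constant times $\Phi$, as we see by commuting $c'_a$ to the right. In the first sum, \eqref{KS} gives $\cL_vs_l=\partial_As_l-\hat s_l$ with $\hat s_l\in\mathcal{V}'$. The operator $\partial[\hat s_l]$ is a derivative with respect to the integration variables, and integration by parts turns this term into a constant. The remaining term $\sum_lc_l\,\partial[\partial_As_l]\Phi$ is the derivative of the integrand of \eqref{int}. The derivative of $Z_{\mathcal{V}}$ contributes one more constant. Hence
\begin{equation}\label{alpha}
\partial_AI(\Phi)-I\bigl((T+\tfrac16R_B)[v_A]\,\Phi\bigr)=\alpha_A\,I(\Phi)\ ,
\end{equation}
where $\alpha_A$ does not depend on the wave function.

We may therefore compute $\alpha_A$ with any convenient wave function. We choose $\dim\mathcal{V}$ Laurent coefficients $\ell_r$ that are independent on $\mathcal{V}$, and take $\Phi_*=\prod_r\delta(\ell_r(\xi^+))\,\delta(\ell_r(\xi^-))$, times the delta functions beyond the cut-off. Then
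\begin{equation}
I(\Phi_*)=\bigl(Z_{\mathcal{V}}\det\ell_r(s_l)\bigr)^{-2}=Z_*^{-2}\ ,
\end{equation}
where $Z_*$ is the correlator of the weight $\frac12$ fermions with the modes $\ell_r(\psi)$ applied to the state with divisor $-M$.

The bosonic and fermionic states are annihilated by the same modes. By \eqref{W1} and its fermionic counterpart they have the same propagator, which is unique because no non-zero element of $\mathcal{V}$ has all $\ell_r=0$. The normalised expectation value of $T$ for each boson pair is thus minus that of the fermion pair. Since $Z_*$ obeys \eqref{W3} with $c=1$, it follows that $I(\Phi_*)$ obeys it with $c=-2$. Hence $\alpha_A=0$, and \eqref{alpha} reduces to \eqref{W3}.

\end{document}
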